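\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathrm{E}}\nolimits}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\Sm}{\mathcal{S}_m}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Tight Bounds for Support Testing in the Huge Object Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Huge Object model an algorithm draws strings from an unknown distribution over $\{0,1\}^n$ and pays for every bit that it reads. We determine, up to absolute constants, the number of queries needed to $\eps$-test whether the distribution has at most $m$ elements in its support.

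With one-sided error the answer is $\Theta(\eps^{-1}m\log m)$ for adaptive algorithms and $\Theta(\eps^{-1}m\log m\log\eps^{-1})$ for non-adaptive ones. With two-sided error it is $\Theta(\eps^{-1}m/\log m)$ and $\Theta(\eps^{-1}m\log\eps^{-1})$, respectively. Each bound is attained with an optimal number of samples. This answers the four open problems of Adar, Fischer and Levi. Their conjectured $\Omega(m)$ two-sided lower bound holds for non-adaptive algorithms and fails for adaptive ones, which can match the sample complexity of the standard model while reading $O(1)$ bits per sample on average.
\end{abstract}

\section{Introduction}

A distribution testing algorithm receives independent samples, and has to tell distributions that have some property from distributions that are far from having it. The standard model treats a sample as an atomic symbol. Goldreich and Ron \cite{GR23} introduced the Huge Object model for the case where samples are long strings, so that even deciding whether two of them are equal has a price.

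A basic property in either model is $\Sm$, that of having at most $m$ elements in the support. In the standard model its sample complexity is known. With one-sided error it is $\Theta(\eps^{-1}m)$. With two-sided error, following \cite{VV11,WY19,FH26}, it was recently shown to be $\Theta(\eps^{-1}m/\log m)$ by Wang \cite{Wang26} and independently by Bao, Gao and Yao \cite{BGY26}.

In the Huge Object model, the first tests for $\Sm$ appeared in \cite{GR23,AF24}. The best bounds that we know of are those of Adar, Fischer and Levi \cite{AFL24}, who showed that adaptivity matters already for $m=2$. As functions of both $m$ and $\eps$, their bounds leave a gap in each of the four settings (adaptive or not, one-sided or two-sided). We close all four gaps.

\subsection{Definition of the model}

The input is a distribution $P$ over $\{0,1\}^n$. An algorithm may draw independent samples from $P$, and it learns about them only through \emph{queries}, each of which reveals one chosen bit of one chosen sample. It is \emph{non-adaptive} if its samples and queries are determined by its coins alone.

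For strings, $d(x,y)$ is the fraction of the coordinates where they differ, and $d(x,A)=\min_{y\in A}d(x,y)$. The distance between two distributions is the minimum of $\E[d(x,y)]$ over their couplings. We say that $P$ is \emph{$\eps$-far} from $\Sm$ if its distance from every member of $\Sm$ exceeds $\eps$. An \emph{$\eps$-test} accepts every $P\in\Sm$ and rejects every $\eps$-far $P$, each with probability above $2/3$. It is \emph{one-sided} if it never rejects a member of $\Sm$. Complexities are worst-case over the input, the coins and the length $n$.

\subsection{Summary of our results}

\begin{theorem}\label{th:main}
There is an absolute constant $\eps_0>0$ such that for all $m\ge2$ and $0<\eps\le\eps_0$, the query complexity of $\eps$-testing $\Sm$ is as follows, with absolute hidden constants.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & One-sided error & Two-sided error\\
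\hline
Non-adaptive & $\Theta(\eps^{-1}m\log m\log\eps^{-1})$ & $\Theta(\eps^{-1}m\log\eps^{-1})$\\
 & new lower bound (Thm.~\ref{th:na1}) & both bounds new (Thms.~\ref{th:na2lower}, \ref{th:na2upper})\\
\hline
Adaptive & $\Theta(\eps^{-1}m\log m)$ & $\Theta(\eps^{-1}m/\log m)$\\
 & new upper bound (Thm.~\ref{th:ad1}) & new upper bound (Thm.~\ref{th:ad2})\\
\hline
\end{tabular}
\end{center}
The one-sided bounds are attained with $O(\eps^{-1}m)$ samples and the two-sided bounds with $O(\eps^{-1}m/\log m)$ samples. These numbers of samples are optimal regardless of the number of queries.
\end{theorem}

The three query bounds that are not marked as new, and the sample lower bounds, are recalled in Section~\ref{sec:known}.

\paragraph{One-sided bounds}
For non-adaptive tests the previous lower bound was $\Omega(\eps^{-1}m(\log m+\log\eps^{-1}))$. We replace the sum by a product, as conjectured in \cite{AFL24}. For adaptive tests we remove a factor of $\min\{\log\eps^{-1},\log m\}$ from the upper bound of \cite{AFL24}.

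\paragraph{Two-sided bounds}
The previous lower bounds were $\Omega(\eps^{-1}m/\log m)$ in general and $\Omega(\eps^{-1}\log\eps^{-1})$ for non-adaptive tests. Apart from the one-sided tests, the best upper bound was $O(\eps^{-2}m\log(m/\eps)/\log m)$, which follows by applying a reduction from \cite{GR23} to \cite{Wang26,BGY26}. For fixed $\eps$ this left the range between $m/\log m$ and $m$, and \cite{AFL24} conjectured that $\Omega(m)$ queries are needed. We find that each end of the range is correct for one type of algorithm. Adaptivity saves a factor of $\Theta(\log m\log\eps^{-1})$.

\paragraph{Samples versus queries}
The last question in \cite{AFL24} is whether additional queries can save samples. By Theorem~\ref{th:main} they save at most a constant factor.

\subsection*{New tools}

\paragraph{One statistic for all distance scales}
We arrange random restrictions of the input, of all lengths, in a weighted forest. The expected width of a sample from this forest takes over the role that the number of distinct elements has in the standard model.

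\paragraph{Selective reading}
We divide the forest into cells so that a sample outside a few chosen cells can be dismissed after a few queries. A rounding scheme then estimates the statistic while following only a few cells.

\paragraph{Moment matching with partially read samples}
We show that a moment-matching lower bound survives the addition of $m^{1.1}$ samples that are each read in at most $0.1\log m$ places.

\subsection{Open problems}

Our adaptive tests use an unbounded number of rounds, and we do not know how many rounds are needed to reach the adaptive bounds. Our lower bounds take $n$ to be large, so the complexity for short strings is also open.

\section{Preliminaries}

We write $\log$ for $\log_2$ and $[k]$ for $\{1,\ldots,k\}$. We view the samples as the rows of a matrix, and call the indices in $[n]$ columns. For a non-empty $A\subseteq\{0,1\}^n$ let $\cost(A)=\E_{x\sim P}[d(x,A)]$. The cheapest way to move $P$ into $A$ sends each string to a nearest element, so
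\[ d(P,\Sm)=\min\{\cost(A):1\le|A|\le m\}. \]
The notation $o(1)$ refers to $m\to\infty$ and is uniform in $\eps$ and $P$. ``Large $m$'' means larger than an absolute constant. We use two elementary inequalities:
\begin{align}
\sum_{a\in\mathbb Z}\min\{2^ay,\,1/(2^ay)\}&\le4 && (y>0),\label{eq:dyadic}\\
\tfrac1m\bigl(1-(1-\delta)^m\bigr)&\ge\tfrac12\min\{\delta,1/m\} && (0\le\delta\le1).\label{eq:compare}
\end{align}

\section{Overview of our proofs}

\subsection*{Non-adaptive lower bounds (Theorems \ref{th:na1} and \ref{th:na2lower})}

We use the construction of \cite{AFL24}, which hides a hard instance at one of $\Theta(\log\eps^{-1})$ distance scales. For one-sided error, a small query set compares a typical pair of support elements on at most $\frac12\log m$ relevant columns. Such a pair looks identical with probability at least $m^{-1/2}$. We show that the pairs that look identical contain a matching of linear size, and merging along it explains all answers with $m$ strings.

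For two-sided error, we give the support elements random weights with matching moments. A small query set reads more than $0.1\log m$ relevant bits in only a small multiple of $m/\log m$ rows. The information in the other rows is masked by a background of random strings that is common to both cases.

\subsection*{Adaptive one-sided upper bound (Theorem \ref{th:ad1})}

We keep a list of distinct samples and check each new sample against it. The check queries batches of doubling size, and continues only while the set of consistent list members shrinks quickly enough. This set can shrink by a factor of at most $m$ overall, so all distance scales share one budget of $O(\log m)$ expected queries.

\subsection*{Two-sided upper bounds (Theorems \ref{th:na2upper} and \ref{th:ad2})}

Fix a random sequence of columns, and with probability $2^{-a}$ read a sample on the first $\Theta(2^a\log m)$ of them. The possible results form a forest under the prefix order. Let $F(\lambda)$ be the expected size of the largest antichain among $\Poi(\lambda)$ such results. If $P\in\Sm$ then $F\le m$, and if $P$ is far then $F$ exceeds $m$ at some $\lambda=O(m/\eps)$. By extrapolation, about $\lambda/\log m$ samples suffice to estimate $F(\lambda)$. Each costs $O(\log m\log\eps^{-1})$ expected queries, which gives the non-adaptive test.

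The adaptive test takes as many samples, but reads very few of them to the end. Since $F$ is a sum over the nodes of the forest, it can be estimated from a few randomly chosen cells. A cell lies in the intersection of conditions that each halve the remaining probability, so a typical sample violates one of the first few. To find the cells that matter, we start with a much smaller $\lambda$, where everything can be read, and discard cells as $\lambda$ is doubled.

\section{Bounds from previous results}\label{sec:known}

\begin{proposition}[\cite{AFL24}]\label{prop:known}
For $m\ge2$ and sufficiently small $\eps$:
\begin{enumerate}
\item[(a)] $\Sm$ has a non-adaptive one-sided $\eps$-test with $O(\eps^{-1}m\log m\log\eps^{-1})$ queries and $O(\eps^{-1}m)$ samples.
\item[(b)] A non-adaptive $\eps$-test for $\Sm$ needs $\Omega(\eps^{-1}\log\eps^{-1})$ queries, even with two-sided error.
\item[(c)] A one-sided $\eps$-test for $\Sm$ needs $\Omega(\eps^{-1}m\log m)$ queries, even if it is adaptive.
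\end{enumerate}
\end{proposition}

The proof of (c) in \cite{AFL24} treats a geometric progression of values of $m$, and padding gives the others. Let $m'<m=O(m')$, and fix strings $c_0,\ldots,c_{m-m'}\in\{0,1\}^n$ at pairwise distance at least $1/3$. Let $P'$ be the equal mixture of $(x,c_0)$ for $x\sim P$ and $(0^n,c_i)$ for a uniform $i\ge1$. If $P\in\mathcal S_{m'}$ then $P'\in\Sm$. Now let $P$ be $\eps$-far from $\mathcal S_{m'}$ and take any $m$ centers. Let $r$ count the $i\ge1$ for which no center has its second half at distance less than $1/6$ from $c_i$. At most $m'+r$ centers are that close to $c_0$, and dropping the $r$ lightest clusters shows that $d(P,\mathcal S_{m'+r})\ge\eps-r/m'$. So the cost for $P'$ is at least $\frac1{24}\max\{r/m,\eps-r/m'\}=\Omega(\eps)$.

Encoding symbols by a code of constant relative distance transfers sample lower bounds from the standard model \cite{GR23}. A sample that is never queried can be omitted, so these are also query lower bounds.

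\begin{proposition}[\cite{AFL24}; \cite{VV11,WY19}, see also \cite{BGY26}]\label{prop:samples}
For $m\ge2$ and sufficiently small $\eps$, an $\eps$-test for $\Sm$ needs $\Omega(\eps^{-1}m)$ samples with one-sided error, and $\Omega(\eps^{-1}m/\log m)$ samples and queries with two-sided error.
\end{proposition}

Theorem~\ref{th:main} follows from these two propositions and the five theorems named in its table.

\section{Lower bounds for non-adaptive $m$-support tests}

For bounded $m$, both theorems of this section follow from Proposition~\ref{prop:known}(b), so we assume that $m$ is large. By Yao's principle it suffices to analyze a fixed set of $q$ queries on a random input. We denote by $\ell_j$ the number of queries in column $j$, and by $q_i$ the number in row $i$. The input distribution is that of \cite{AFL24}, with general weights.

\begin{definition}[Hidden scale]\label{def:hidden}
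Let $p$ be a probability vector over $[M]$, let $\kappa\ge1$ be a constant, and let $H=\floor{\log(1/(2\kappa\eps))}=\Theta(\log\eps^{-1})$. Draw $a\in[H]$ uniformly, and set $\alpha=2^{-a}$ and $\beta=\kappa\eps/\alpha\le1/2$. Make each column \emph{active} independently with probability $\alpha$. Let $X_1,\ldots,X_M$ have independent uniform bits in the active columns and zeros elsewhere, and let $X_0=0^n$. A sample from $P$ has \emph{type} $0$ with probability $1-\beta$ and type $k\in[M]$ with probability $\beta p_k$. A sample of type $k$ equals $X_k$.
\end{definition}

\begin{observation}\label{obs:far}
If $p$ has mass at least $\xi$ outside every set of $m$ coordinates, then $d(P,\Sm)\ge\kappa\xi\eps/6$ with probability tending to $1$ as $n\to\infty$.
\end{observation}
\begin{proof}
With such probability $X_1,\ldots,X_M$ have pairwise distances at least $\alpha/3$. Each center is then at distance less than $\alpha/6$ from at most one of them, so any $m$ centers cost at least $\beta\xi\alpha/6$.
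\end{proof}

\subsection{One-sided error}

\begin{theorem}\label{th:na1}
A non-adaptive one-sided $\eps$-test for $\Sm$ needs $\Omega(\eps^{-1}m\log m\log\eps^{-1})$ queries.
\end{theorem}
\begin{proof}
Take $M=\ceil{1.1m}$, the uniform $p$, and $\kappa=128$. For large $n$ the input is $\eps$-far with probability $1-o(1)$, by Observation~\ref{obs:far} with $\xi=1/11$. Suppose that $q\le c\,\eps^{-1}mH\log m$, where $c=1/(800\kappa)$.

For distinct $k,l\in[M]$, let $N_{kl}$ count the active columns that are queried both in a row of type $k$ and in a row of type $l$. Given $a$, and writing $z=\ell_j\beta/M$, a queried column $j$ is counted with probability at most
\[ \alpha\min\{1,z^2\}=\frac{\kappa\eps\ell_j}{M}\min\{1/z,z\}. \]
By \eqref{eq:dyadic}, $\E[N_{kl}]\le4\kappa\eps q/(MH)\le\frac1{200}\log m$. Call the pair \emph{good} if $N_{kl}\le\frac12\log m$. Two applications of Markov's inequality show that with probability at least $0.9$, at least nine tenths of the pairs are good. Fix $a$, the active columns and the types so that this holds. The bits of the $X_k$ in the active columns are still independent and uniform.

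Call $k,l$ \emph{compatible} if $X_k$ and $X_l$ agree on the columns counted by $N_{kl}$. Give a pair the weight $2^{N_{kl}}$ if it is good and compatible, and $0$ otherwise. Let $W_k$ be the total weight of the pairs containing $k$, and let $d_k$ be the number of good pairs containing $k$. Given $X_k$, the weights of these $d_k$ pairs are independent, with mean $1$ and variance at most $\sqrt m$. Hence $\E|W_k-d_k|\le M^{1/2}m^{1/4}$, and with probability $1-o(1)$ we have $\sum_k|W_k-d_k|\le0.01M^2$.

In that event the total weight is $\frac12\sum_kW_k\ge0.44M^2$. Let $S$ be the vertex set of a maximal matching of compatible pairs. Every pair of positive weight meets $S$, so
\[ 0.44M^2\le\sum_{k\in S}W_k\le|S|M+0.01M^2. \]
The matching therefore has at least $0.2M$ pairs. For each of them, a single string agrees with all answers in the rows of both types. So all answers are explained by at most $0.8M+1\le m$ strings, including $X_0$. The uniform distribution over these strings gives the same answers with positive probability, and a one-sided test has to accept. The rejection probability is thus at most $0.1+o(1)$.
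\end{proof}

\subsection{Two-sided error}

We need a pair of variables with matching moments, of the kind used in \cite{VV11,WY19}. A short construction is given in Appendix~\ref{apx}.

\begin{lemma}\label{lem:moments}
There is a constant $0<\zeta\le1$ such that for every integer $\Lambda\ge2$ there are random variables $U\in[0,\Lambda^2]$ and $V\in[1,\Lambda^2]$ with $\Pr[U=0]\ge\zeta$, $\E[U]\le1/\zeta$, and $\E[U^r]=\E[V^r]$ for $r=1,\ldots,\Lambda$.
\end{lemma}

Set $\Lambda=\ceil{\log m}$, $M_0=\floor{\zeta m/4}$, $M_1=\ceil{(1+\zeta/2)m}$ and $M=M_0+M_1$. The first $M_0$ types are the \emph{background}, and have weight $u_k=1$. The other weights are independent copies of $U$ in the \emph{yes} case and of $V$ in the \emph{no} case. Let $p_k=u_k/\sum_lu_l$, and use Definition~\ref{def:hidden} with $\kappa=40/\zeta^2$.

By Chebyshev's inequality, the following hold with probability $1-o(1)$. In the yes case at most $(1-\zeta/4+o(1))m$ weights are non-zero, so $P\in\Sm$. In the no case $\sum_lu_l\le3m/\zeta$, so $p$ has mass at least $\zeta^2/6$ outside any $m$ coordinates, and $P$ is $\eps$-far by Observation~\ref{obs:far}.

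\begin{lemma}\label{lem:short}
Let $b=\floor{0.1\log m}$. Let $Q_1,\ldots,Q_s$ be sets of columns, where $s\le m^{1.1}$ and at most $\zeta m/(1000\log m)$ of the sets have more than $b$ elements. Let $X_1,\ldots,X_M$ be independent uniform strings, and draw $k_1,\ldots,k_s$ independently from $p$. Then the laws of $(X_{k_i}|_{Q_i})_{i\le s}$ in the yes case and in the no case are at variation distance $o(1)$.
\end{lemma}
\begin{proof}
Call row $i$ \emph{short} if $|Q_i|\le b$, and \emph{long} otherwise. By Chernoff's bound and a union bound, with probability $1-o(1)$, for every short row $i$, each pattern in $\{0,1\}^{Q_i}$ appears in at least $M_0m^{-0.1}/2$ background strings. Fix $X_1,\ldots,X_M$ with this property.

Let $\theta=1/(50\Lambda)$ and $\theta'=m^{-0.9}$. Given the weights, draw independent counts
\[ N_k\sim\Poi(\theta u_k)\quad(k\in[M]),\qquad
N_{i,y}\sim\Poi\Bigl(\theta'\sum_{k:\,X_k|_{Q_i}=y}u_k\Bigr)\quad(i\text{ short},\ y\in\{0,1\}^{Q_i}). \]
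Since $\sum_ku_k\ge M_0$, with probability $1-o(1)$ the total $\sum_kN_k$ exceeds the number of long rows, and every short row has $\sum_yN_{i,y}>0$. Given such totals, the answers can be simulated exactly from the counts, without knowing the weights. For the long rows, randomly order a list with $N_k$ copies of each $k$, and take the types from its beginning. For a short row $i$, answer $y$ with probability proportional to $N_{i,y}$. So it suffices to show that the counts have close laws in the two cases.

We switch the weights from $U$ to $V$ one at a time. Consider the switch of $u_k$, and fix all other weights. Let $R=\Lambda^2$. When $u_k=u$, the mean of a count $e$ has the form $\mu_e+(u-R)\delta_e$. Here $\delta_e=\theta$ for $N_k$, $\delta_e=\theta'$ for one count in each short row, and $\delta_e=0$ otherwise. The background bounds $\mu_e$ from below, giving
\[ \Gamma:=\sum_{e:\,\delta_e\ne0}\frac{\delta_e^2}{\mu_e}\le\frac\theta R+m^{1.1}\cdot\frac{2\theta'm^{0.1}}{M_0}=\frac\theta R+O(m^{-0.7})\le\frac{2\theta}R . \]
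Let $\mathcal L_u$ be the likelihood ratio of the counts under $u_k=u$ with respect to $u_k=R$. Under the latter law, the Poisson generating function gives $\E[\mathcal L_u\mathcal L_{u'}]=\exp(\Gamma(u-R)(u'-R))$. Expanding the exponential and using $\Gamma R^2\le\Lambda/25$,
\[ \E\bigl[(\E_U\mathcal L_U-\E_V\mathcal L_V)^2\bigr]
=\sum_{r\ge0}\frac{\Gamma^r}{r!}\bigl(\E(U-R)^r-\E(V-R)^r\bigr)^2
\le\sum_{r>\Lambda}\frac{(\Gamma R^2)^r}{r!}\le\sum_{r>\Lambda}\Bigl(\frac e{25}\Bigr)^r\le9^{-\Lambda}. \]
One switch thus moves the law by at most $3^{-\Lambda}$ in variation distance, and all switches together by at most $M_13^{-\Lambda}=o(1)$.
\end{proof}

\begin{theorem}\label{th:na2lower}
A non-adaptive $\eps$-test for $\Sm$ needs $\Omega(\eps^{-1}m\log\eps^{-1})$ queries, even with two-sided error.
\end{theorem}
\begin{proof}
Suppose that $q\le c\,\eps^{-1}mH$ for a small constant $c$. Call a query \emph{effective} if its column is active and its row has a non-zero type. All other queries are answered by $0$. The set of effective queries is independent of the weights.

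Given $a$, and writing $z=q_i\alpha/b$, row $i$ has more than $b$ effective queries with probability at most
\[ \beta\min\{1,z^2\}=\frac{\kappa\eps q_i}{b}\min\{1/z,z\}. \]
Here we applied Markov's inequality to $N(N-1)$ for $N\sim\mathrm{Bin}(q_i,\alpha)$. By \eqref{eq:dyadic}, the expected number of such rows is at most $4\kappa cm/b$. For small enough $c$, with probability at least $0.9$ there are at most $\zeta m/(1000\log m)$ of them.

Let $n_j$ be the number of effective queries in column $j$, and let $Y=\sum_{j:\,n_j\ge2}\min\{n_j,m^2\}$. Given $a$, and now writing $z=\ell_j\beta$, the expected contribution of column $j$ to $Y$ is at most
\[ \alpha\min\{z^2,z,m^2\}=\kappa\eps\ell_j\min\{z,1,m^2/z\}. \]
The last minimum sums to $O(\log m)$ over $a$. Hence $\E[Y]=O(m\log m)$, and $Y\le m^{1.1}$ with probability $1-o(1)$. In that event no term of $Y$ is truncated, so the columns with $n_j\ge2$ contain at most $m^{1.1}$ effective queries.

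Fix $a$, the active columns and the set of rows of non-zero type, so that both events hold. The answers in columns with $n_j=1$ are uniform bits, independent of each other and of all other answers. Lemma~\ref{lem:short} applies to the remaining effective queries. Overall, the answers in the yes and no cases are at variation distance at most $0.1+o(1)$, whereas a test needs $1/3-o(1)$.
\end{proof}

\section{Random restrictions preserve the distance from $\Sm$}

Our tests work with a random sequence of $O(\eps^{-1}\log m)$ columns. When $\eps$ is very small this is too short for a union bound over all pairs of samples, and we use the following lemma instead. It is in the spirit of dimension reduction for clustering \cite{MMR19}, and its first step is the sensitivity bound of Langberg and Schulman \cite{LS10}. From here on let
\[ L=\ceil{3\ln(25m)}. \]

\begin{lemma}\label{lem:embed}
Let $P$ be $\eps$-far from $\Sm$, and let $A_0$ be a fixed set of at most $m$ strings, where $d(x,\emptyset)=\infty$. Let $\tau$ be a random pseudometric on $\{0,1\}^n$ such that $\Pr[\tau(x,y)<d(x,y)]\le e^{-L}$ whenever $d(x,y)\ge\eps/4$. Then with probability at least $0.99$, every $A\supseteq A_0$ with $1\le|A|\le m$ satisfies
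\[ \E_{x\sim P}\bigl[\min\{\tau(x,A),d(x,A_0)\}\bigr]>\eps/8. \]
\end{lemma}
\begin{proof}
Let $A^*$ be a set of at most $m$ centers of minimum cost. Partition $\supp(P)$ by nearest center. Let $C_x$ be the part containing $x$, let $a_x$ be its center, and define
\[ \sigma(x)=P(x)\Bigl(\frac{d(x,a_x)}{\cost(A^*)}+\frac2{P(C_x)}\Bigr). \]
The total of $\sigma$ is between $1$ and $3m$. Let $Y$ be any set with $1\le|Y|\le m$. Averaging the triangle inequality over $C_x$ gives $P(C_x)\,d(a_x,Y)\le\cost(A^*)+\cost(Y)\le2\cost(Y)$. Therefore
\begin{equation}\label{eq:sens}
P(x)\,d(x,Y)\le\sigma(x)\,\cost(Y).
\end{equation}

Call $x$ a \emph{bad partner} of $y$ if $d(x,y)>\tau(x,y)+\eps/4$. For a fixed pair this has probability at most $e^{-L}$. Call $y$ \emph{reliable} if its bad partners have $\sigma$-mass at most $1/(4m)$. A fixed string is unreliable with probability at most $12m^2e^{-L}$. Except with probability $(12+144)m^3e^{-L}<0.01$, all members of $A_0$ are reliable and the unreliable strings have $\sigma$-mass at most $1/4$. Assume that this is so.

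Given $A$, keep its reliable members and replace each other member by a $\tau$-nearest reliable string. Call the result $Y$. Then $Y\supseteq A_0$, and $\tau(x,Y)\le2\tau(x,A)$ for every reliable $x$. The strings that are unreliable, or are bad partners of a member of $Y$, have $\sigma$-mass at most $1/2$. By \eqref{eq:sens} they account for at most half of $\cost(Y)$. Every other $x$ satisfies $d(x,Y)\le2\min\{\tau(x,A),d(x,A_0)\}+\eps/4$. Hence
\[ \eps/2<\cost(Y)/2\le2\E\bigl[\min\{\tau(x,A),d(x,A_0)\}\bigr]+\eps/4. \qedhere \]
\end{proof}

\section{Adaptive one-sided $m$-support test}

The main step is a check of membership in a known list, whose detection probability is linear in the distance. It is a proximity-oblivious test in the sense of \cite{GR11}, except that its cost is bounded in expectation.

\begin{lemma}\label{lem:check}
Let $A\subseteq\{0,1\}^T$ be a known set with $1\le|A|\le m$. There is a procedure that, for every $x\in\{0,1\}^T$, makes $O(\log m)$ expected queries to $x$, never flags $x$ if $x\in A$, and flags $x$ with probability at least $d(x,A)/8$.
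\end{lemma}
\begin{proof}
Let $\delta=d(x,A)$. We run two procedures, and flag if either of them does.

The first runs with probability $1/m$, and is the decision tree comparison of \cite{AF24,AFL24}. As long as two members of $A$ are consistent with the answers, it queries an index where they differ. It then compares $x$ with the remaining member on $m$ random indices, and flags on a mismatch. It makes at most $2$ expected queries. If $\delta\le1/m$ then it flags with probability at least $\delta/2$, by \eqref{eq:compare}.

For the second, let $k_{\max}=\ceil{\log(3m)}$. Choose $k\in[k_{\max}]$ with probability $2^{-k}$, and with the remaining probability do nothing. Let $V_0=A$. Round $i=0,1,\ldots$ is as follows.
\begin{enumerate}
\item Query $x$ at $2^i$ fresh independent uniform indices. Let $V_{i+1}$ be the set of members of $V_i$ that agree with the answers.
\item If $V_{i+1}=\emptyset$, flag and stop. Otherwise let $\Delta_i=\ln(|V_i|/|V_{i+1}|)$.
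\item If $i\ge k$ and $\Delta_i<2^{i-k}$, give up.
\end{enumerate}
The procedure terminates because $\Delta_i\le\ln m$, and it never flags a member of $A$.

To bound the cost, fix the random indices of all rounds in advance. They determine the $\Delta_i$ independently of $k$, and $\sum_i\Delta_i\le\ln m$, where the sum is over the $i$ with $V_{i+1}\ne\emptyset$. Round $i+1$ takes place only for such $i$, and only if $k>i$ or $2^{-k}\le2^{-i}\Delta_i$. The first event has probability at most $2^{-i}$, and is impossible for $i\ge k_{\max}$. The second has probability at most $2^{1-i}\Delta_i$. So the expected number of queries is at most $1+2k_{\max}+4\ln m$.

Suppose that $\delta\ge1/m$. With probability at least $\delta/6$ we choose $k=\ceil{\log(3/\delta)}$. Then, given the past, $\E[|V_{i+1}|/|V_i|]\le e^{-\delta2^i}\le e^{-3\cdot2^{i-k}}$. By Markov's inequality we give up in round $i\ge k$ with probability at most $e^{-2\cdot2^{i-k}}$. These bounds sum to less than $1/6$, so we flag with probability at least $5\delta/36\ge\delta/8$.
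\end{proof}

\begin{theorem}\label{th:ad1}
$\Sm$ has an adaptive one-sided $\eps$-test with $O(\eps^{-1}m\log m)$ queries and $O(\eps^{-1}m)$ samples.
\end{theorem}
\begin{proof}
Draw a sequence $J$ of $T=\ceil{32L/\eps}$ independent uniform columns. Read one sample on $J$, and let the list $A$ consist of the result. Then repeat the following $\ceil{1280m/\eps}$ times: draw a sample $x$, apply Lemma~\ref{lem:check} to $x|_J$ and $A$, and if it is flagged, read all of $x|_J$ and add it to $A$. Reject once $|A|=m+1$, and accept if this never happens.

The members of $A$ are distinct, so the error is one-sided. The expected number of queries is at most $(m+1)T+O(\eps^{-1}m\log m)$. We stop and accept if ten times this bound is exceeded.

Let $P$ be $\eps$-far. By Chernoff's bound, $\tau(x,y)=2d(x|_J,y|_J)$ satisfies the hypothesis of Lemma~\ref{lem:embed}. Taking $A_0=\emptyset$, with probability at least $0.99$ every list $A$ of size at most $m$ has $\E[d(x|_J,A)]>\eps/16$. Each iteration then extends the list with probability at least $\eps/128$, so $m$ extensions take at most $128m/\eps$ iterations in expectation. By Markov's inequality the test accepts with probability at most $0.01+0.1+0.1$.
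\end{proof}

\section{The halving forest paradigm}

For bounded $m$, the two-sided upper bounds follow from Proposition~\ref{prop:known}(a) and Theorem~\ref{th:ad1}. In the rest of the paper $m$ is large.

\begin{definition}[Halving forest]
A \emph{halving forest} is a forest with finitely many roots and finitely many children per node, in which every node $v$ has a mass $\nu(v)>0$, and the masses of its children sum to $\nu(v)/2$. Chains and antichains refer to the ancestor order. The forest is \emph{$k$-coverable} if it is a union of at most $k$ chains. It is \emph{$\delta$-far} from being $k$-coverable if every such union misses mass greater than $\delta$.
\end{definition}

\begin{definition}[Samples and width]
A \emph{$\lambda$-sample} consists of independent counts $N_v\sim\Poi(\lambda\nu(v))$. Its \emph{width} is the largest size of an antichain of nodes with $N_v>0$. For a set $C$ of nodes let
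\[ F_C(\lambda)=\sum_{v\in C}\psi(\lambda\nu(v)),\qquad\text{where }\psi(z)=e^{-z}-e^{-2z}. \]
We write $F(\lambda)$ when $C$ is the whole forest.
\end{definition}

\begin{observation}\label{obs:F}
Every halving forest satisfies the following.
\begin{enumerate}
\item[(a)] The width of a $\lambda$-sample has mean $F(\lambda)$ and variance at most $F(\lambda)$. In particular $F$ is non-decreasing.
\item[(b)] $F_C\le1$ for every chain $C$. Hence $F\le k$ if the forest is $k$-coverable.
\item[(c)] $F_C(2\lambda)\le2F_C(\lambda)$ for every $C$, and $\psi(z)\ge z/5$ for $0\le z\le1$.
\end{enumerate}
\end{observation}
\begin{proof}
The width is the number of sampled nodes with no sampled proper descendant. The proper descendants of $v$ have total mass $\nu(v)$, so $v$ is such a node with probability $\psi(\lambda\nu(v))$. These events are disjoint for comparable nodes and independent for incomparable ones, which gives (a) and (b). For (c), note that $\psi(z)/z=\int_1^2e^{-tz}\,dt$ is decreasing and $\psi(1)>1/5$.
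\end{proof}

The value of $F$ on a far forest may exceed $k$ only slightly. The next lemma shows that a small excess appears already at a small $\lambda$, where higher accuracy is affordable. Using a sequence of thresholds with shrinking gaps, completed by a direct count, parallels Wang's test for the standard model \cite{Wang26}. Set
\[ I=\ceil{4\log\log m},\qquad\theta_0=\frac{\eps}{1344m},\qquad\lambda_j=2^{1-j}/\theta_0 . \]

\begin{lemma}\label{lem:gap}
Let $0\le k\le m$, and let the forest be $\eps/32$-far from being $k$-coverable. Then a $\lambda_I$-sample has width greater than $k$ with probability $1-o(1)$, or there is $0\le j<I$ with
\[ k+8^{-j}m\le F(\lambda_j)\le4m. \]
\end{lemma}
\begin{proof}
If $F(\lambda_I)>2m$, then the first alternative holds by Chebyshev's inequality. If $F(\lambda_I)\le2m<F(\lambda_0)$, then by Observation~\ref{obs:F}(c) the largest $j$ with $F(\lambda_j)>2m$ satisfies the second. So assume that $F(\lambda_0)\le2m$. The nodes of mass below $\theta_0$ then have total mass at most $5\theta_0F(1/\theta_0)\le10m\theta_0$.

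Join every node to one of its heaviest children. This partitions the forest into infinite paths, and the mass of a path is at most twice that of its top node. Let $\theta_j=4^j\theta_0$, and let $\ell_j$ be the number of paths whose top has mass at least $\theta_j$. Suppose that $\ell_j\le k+2\cdot8^{-j}m$ for all $j\ge0$. Then the $k$ paths with the heaviest tops miss mass at most
\[ 10m\theta_0+\sum_{j\ge0}2\cdot8^{-j}m\cdot2\theta_{j+1}=42m\theta_0=\eps/32, \]
a contradiction. So $\ell_j>k+2\cdot8^{-j}m$ for some $j$.

On each of these $\ell_j$ paths take the last node of mass at least $\theta_j$. Its heaviest child, and hence each of its proper descendants, has mass below $\theta_j$. The chosen nodes therefore form an antichain. If $j\ge I$, then a $\lambda_I$-sample contains $k+1$ given nodes of this antichain with probability at least $1-(m+1)e^{-2^{I+1}}=1-o(1)$. If $j<I$, then since $3e^{-2^{j+1}}\le8^{-j}$,
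\[ 2m\ge F(\lambda_j)\ge(k+2\cdot8^{-j}m)\bigl(1-e^{-2^{j+1}}\bigr)\ge k+8^{-j}m. \qedhere \]
\end{proof}

\begin{lemma}[The forest test]\label{lem:forest-test}
Let $0\le k\le m$. Suppose that we have a subroutine that draws a $\lambda_I$-sample, and for each $0\le j<I$ a subroutine that outputs $\widehat F_j$ with $\E|\widehat F_j-F(\lambda_j)|\le16^{-j}m/400$. Suppose also that each subroutine has known bounds on its expected numbers of queries and samples. The guarantees for $\widehat F_j$ are required only when $F(\lambda_j)\le4m$.

Then $k$-coverable forests can be told from $\eps/32$-far ones with error at most $0.05$. The worst-case numbers of queries and samples are within a constant factor of the sums of the respective bounds.
\end{lemma}
\begin{proof}
Run all subroutines, and abandon any that exceeds one of its bounds by a factor of $200$. Reject if a completed subroutine gives width greater than $k$, or $\widehat F_j>k+8^{-j}m/2$. When $F(\lambda_j)\le4m$, the error of $\widehat F_j$ reaches $8^{-j}m/2$ with probability at most $2^{-j}/200$. So a $k$-coverable forest is rejected with probability at most $0.01$. For a far forest, the subroutine singled out by Lemma~\ref{lem:gap} is abandoned with probability at most $0.01$, and errs with probability at most $0.01$.
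\end{proof}

To estimate $F$ we use the smoothed Good--Toulmin estimator of Orlitsky, Suresh and Wu \cite{OSW16}. The forest is infinite, so we need the bias and the variance to be summable along chains. This is verified in Appendix~\ref{apx}.

\begin{lemma}[Extrapolation]\label{lem:extra}
Let $\lambda>0$ and $\log^{-30}m\le\eta\le1/2$. There are $s=O(\lambda\log\eta^{-1}/\log m)$ and a function $\phi$ with $\phi(0)=0$, both depending only on $\lambda,\eta,m$, with the following property. Consider a halving forest with $F(\lambda)\le4m$, and a family of at most $m^{1/4}$ disjoint sets $C$ of nodes. For an $s$-sample, the estimates $\widehat F_C=\max\{0,\sum_{v\in C}\phi(N_v)\}$ satisfy
\[ \E\sum_C\bigl|\widehat F_C-F_C(\lambda)\bigr|=O(\eta m). \]
\end{lemma}

\section{Non-adaptive two-sided $m$-support test}\label{sec:prefix}

Let $h=\ceil{\log(8/\eps)}$, and draw a sequence of $2^hL$ independent uniform columns. For $a\ge1$ let $x^{(a)}$ be the restriction of $x$ to the first $2^{\min\{a,h\}}L$ of them, and let $A^{(a)}=\{y^{(a)}:y\in A\}$. Define the pseudometric
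\[ \tau(x,y)=\sum_{a:\,x^{(a)}\ne y^{(a)}}2^{-a},\qquad\text{so that}\qquad\tau(x,A)=\sum_{a:\,x^{(a)}\notin A^{(a)}}2^{-a}. \]
It satisfies the hypothesis of Lemma~\ref{lem:embed}. Indeed, let $\delta=d(x,y)\ge\eps/4$ and $a=\floor{\log(2/\delta)}\in[h]$. Then $\Pr[x^{(a)}=y^{(a)}]\le e^{-\delta2^aL}\le e^{-L}$, and if $x^{(a)}\ne y^{(a)}$ then $\tau(x,y)\ge2^{1-a}\ge\delta$.

\begin{definition}[Prefix forest]
Every $x\in\supp(P)$ \emph{generates} the chain of nodes $(a,x^{(a)})$ for $a\ge1$, and contributes $2^{-a}P(x)$ to the mass of $(a,x^{(a)})$. The union of these chains is the \emph{prefix forest}. It is a halving forest of total mass $1$.
\end{definition}

\begin{lemma}\label{lem:prefix}
If $P\in\Sm$ then the prefix forest is $m$-coverable. If $P$ is $\eps$-far from $\Sm$, then with probability at least $0.99$ the forest is $\eps/8$-far from being $m$-coverable.
\end{lemma}
\begin{proof}
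The first claim is immediate. Every chain is contained in one that is generated by a string, and the chains generated by a set $A$ miss mass exactly $\E[\tau(x,A)]$. Apply Lemma~\ref{lem:embed} with $A_0=\emptyset$.
\end{proof}

\begin{theorem}\label{th:na2upper}
$\Sm$ has a non-adaptive $\eps$-test with $O(\eps^{-1}m\log\eps^{-1})$ queries and $O(\eps^{-1}m/\log m)$ samples.
\end{theorem}
\begin{proof}
To obtain an $s$-sample of the prefix forest, draw $\Poi(s)$ strings from $P$. For each string $x$, choose $a\ge1$ with probability $2^{-a}$ and read $x^{(a)}$. This takes $O(shL)$ expected queries.

Apply Lemma~\ref{lem:forest-test} with $k=m$. For $\widehat F_j$ use Lemma~\ref{lem:extra}, with the whole forest as the only set and $\eta=c\,16^{-j}$ for a small constant $c$. The sample sizes sum to
\[ \lambda_I+O\Bigl(\sum_{j<I}\frac{(j+1)\lambda_j}{\log m}\Bigr)=O\Bigl(\frac m{\eps\log m}\Bigr), \]
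and $hL=O(\log\eps^{-1}\log m)$. The queries, and the decisions to abandon subroutines, depend only on the coins. By Lemma~\ref{lem:prefix} the error is at most $0.06$.
\end{proof}

\section{Adaptive two-sided $m$-support test}

\begin{theorem}\label{th:ad2}
$\Sm$ has an adaptive $\eps$-test with $O(\eps^{-1}m/\log m)$ queries and samples.
\end{theorem}

We first reduce the number of distance scales to $O(\log m)$. We then build cells that can be sampled selectively, and finally estimate $F$ from a few of them.

\subsection{Reducing the number of scales}

Let $g=\ceil{\log m}$ and $h'=\min\{h,3g\}$. If $h\le3g$, we use the prefix forest and $k=m$. Otherwise $\eps<8m^{-3}$, and we handle all the fine scales together with a decision tree, an idea taken from the adaptive test of \cite{AFL24}. We now describe this case.

\paragraph{Probes}
We keep a set $A_0$ of distinct samples, initially a single one, and a decision tree with one leaf for each member of $A_0$, reached by that member. Let $\leaf(x)$ be the member whose leaf $x$ reaches. With probability $1-1/m$ a \emph{probe} does nothing and fails. Otherwise it draws $x\sim P$, finds $\leaf(x)$, and queries both strings at $m$ fresh uniform columns. It \emph{succeeds with $x$} if it sees a mismatch. While $|A_0|\le m$, a probe makes at most $3$ expected queries. It succeeds with $x$ with probability $P(x)w(x)$, where by \eqref{eq:compare}
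\begin{equation}\label{eq:w}
w(x)=\tfrac1m\bigl(1-(1-d(x,\leaf(x)))^m\bigr)\ge\tfrac12\min\{d(x,A_0),1/m\}.
\end{equation}
Note that $w=0$ on $A_0$. Let $\bar w=\E_{x\sim P}[w(x)]$.

We run probes repeatedly. After a success we add $x$ to $A_0$ and split its leaf on the mismatched column. We reject if $|A_0|$ reaches $m+1$, and stop after $\ceil{2/(\eps\ln m)}$ consecutive failures. This takes $O(\eps^{-1}m/\log m)$ probes. Except with probability $m\cdot m^{-2}$, we either reject or stop with
\begin{equation}\label{eq:wbar}
\bar w\le\eps\ln^2m.
\end{equation}
From now on $A_0$ and the decision tree are fixed, and $k=m-|A_0|$. Only now do we draw the columns of Section~\ref{sec:prefix}. We read $A_0^{(g)}$, using $O(m^2\log m)=O(\eps^{-1}m/\log m)$ queries.

\paragraph{The forest}
Call $x\in\supp(P)$ \emph{inner} if $x^{(g)}\in A_0^{(g)}$, and \emph{outer} otherwise.
\begin{itemize}
\item An outer $x$ generates the chain of nodes $(a,x^{(\min\{a,h'\})})$, over all $a\ge1$ with $x^{(a)}\notin A_0^{(a)}$. It contributes $2^{-a}P(x)$ to the node at level $a$.
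\item An inner $x$ with $w(x)>0$ generates the chain of nodes $(*,a,x^{(h)})$ for $a\ge1$. It contributes $2^{-a}P(x)w(x)$ to the node at level $a$.
\end{itemize}
The union of these chains is a halving forest.

\begin{lemma}\label{lem:reduced}
If $P\in\Sm$, then the above procedure does not reject and the forest is $k$-coverable. If $P$ is $\eps$-far from $\Sm$, then with probability at least $0.98$ the procedure rejects or the forest is $\eps/32$-far from being $k$-coverable.
\end{lemma}
\begin{proof}
Members of $A_0$ generate nothing, and every other string generates at most one chain. This proves the first claim.

For the second, any $k$ chains are contained in those generated by a set $Y$ of at most $k$ strings. Let $A=A_0\cup Y$, so that $|A|\le m$. An outer $x$ contributes at least $P(x)(\tau(x,A)-2^{-h'})$ to the missed mass, through its nodes at the levels $a\le h'$ with $x^{(a)}\notin A^{(a)}$. An inner $x$ has $\tau(x,A)\le2^{-g}\le1/m$, and if $\tau(x,A)>0$ then its whole contribution $P(x)w(x)$ is missed. By \eqref{eq:w}, the missed mass is at least
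\[ \tfrac12\E\bigl[\min\{\tau(x,A),d(x,A_0)\}\bigr]-m^{-3}\Pr_{x\sim P}[x\text{ is outer}]. \]
By Lemma~\ref{lem:embed}, with probability at least $0.99$ the first term exceeds $\eps/16$ for all $Y$. Over the choice of the columns, the expected probability of being outer is at most $2^gL\,\E[d(x,A_0)]\le2mL\cdot2m\bar w$. Given \eqref{eq:wbar}, the subtracted term is therefore at most $\eps/32$ with probability $1-o(1)$.
\end{proof}

\paragraph{Channels}
In both cases ($h\le3g$ and $h>3g$) we sample the forest through $O(\log m)$ \emph{channels}. A channel has a rate, a length $T$, and a distribution over $\{0,1\}^T$.
\begin{itemize}
\item Channel $a\in[h']$ has length $2^aL$ and delivers $x^{(a)}$ for $x\sim P$. For $a<h'$ it has rate $2^{-a}$ and serves the nodes $(a,\cdot)$. Channel $h'$ has rate $2^{1-h'}$ and serves all nodes $(a,\cdot)$ with $a\ge h'$.
\item Channel $*$ exists only if $h>3g$. It has length $2^hL$ and rate $\bar w$. It delivers $x^{(h)}$ for the string $x$ of a successful probe, and serves the nodes $(*,\cdot,\cdot)$.
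\end{itemize}
A string of a channel \emph{owns} the nodes served by that channel that carry it as their last entry. They form a chain, possibly empty, which is determined by the string and by $A_0^{(g)}$. Every node has exactly one owner.

To draw an $s$-sample, take $\Poi(s\cdot\text{rate})$ strings from each channel. For channel $*$ this is done by running $\Poi(s)$ probes. Obtaining the strings, still unread, takes $O(s)$ expected queries and samples. Each string is then read, assigned one of the levels $a$ served by its channel with probability proportional to $2^{-a}$, and counted at the corresponding node if that node exists. Assuming \eqref{eq:wbar}, the expected number of queries for reading everything is
\begin{equation}\label{eq:full}
O\bigl(s(h'L+\bar w2^hL)\bigr)=O(s\log^3m).
\end{equation}

\subsection{Selective reading}

Let $B$ be the power of two in $[\log^{50}m,2\log^{50}m)$. In a channel of length $T$, split the coordinates into $\min\{T,B\}$ non-empty \emph{blocks} of size at most $\ceil{T/B}$. Write $y_b$ for the content of block $b$ in $y$, and order the contents lexicographically. A \emph{box} is a set defined by conditions of the form $y_b<c$ or $y_b>c$.

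\paragraph{Filter trees}
For each channel we read $B^4$ training strings, and build a tree of boxes of depth $\log B$. The root is $\{0,1\}^T$. A box has a \emph{pivot} $c$, where $c_b$ is a median of $y_b$ over the training strings in the box (arbitrary if there are none). For every block $b$ the box has two children, obtained by adding the condition $y_b<c_b$ or the condition $y_b>c_b$. Children may overlap. All the trees together have $O(\log m)\cdot(2B)^{\log B}=m^{o(1)}$ boxes.

For channel $*$ we use the first $B^4$ successes among $\ceil{B^6/\eps}$ probes, and arbitrary pivots if there are fewer. If $\bar w\ge\eps/B$, then there are enough successes with probability $1-o(1)$. In total, training takes $\eps^{-1}\log^{O(1)}m$ expected queries and samples.

A box at depth $i$ contains at most a $2^{-i}$ fraction of the training strings. The class of all boxes has VC dimension at most $2B$. By the Vapnik--Chervonenkis inequality \cite{VC71}, except with probability $8(B^4+1)^{2B}e^{-B^2/32}$, the empirical and true probabilities of every box of the channel differ by at most $1/B$. So with probability $1-o(1)$,
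\begin{equation}\label{eq:boxes}
\text{every box at depth $i$ of a filter tree has probability at most }2^{1-i},
\end{equation}
with the possible exception of channel $*$ when $\bar w<\eps/B$. In the next two lemmas we fix the forest and the filter trees, and assume \eqref{eq:boxes} and, if channel $*$ exists, \eqref{eq:wbar}.

\begin{lemma}[Cells]\label{lem:cells}
For every $0<\eta\le1/2$ we can draw, without queries, a family of at most $m^{1/4}$ disjoint sets of nodes, called cells, with the following properties.
\begin{enumerate}
\item[(a)] For every $\lambda$, $\E[F(\lambda)-\sum_CF_C(\lambda)]\le2\eta F(\lambda)+m^{3/4}$.
\item[(b)] For every outcome of the family and any $K\ge1$ of its cells, the counts of an $s$-sample inside these cells can be obtained with $O(s)$ expected samples and
\[ O\bigl(s\,(\log^4(K/\eta)+K\log^4m/B)\bigr) \]
expected queries.
\end{enumerate}
\end{lemma}
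\begin{proof}
For a channel $a$ of length $T\le B$ let $\rho=c_0/(a2^a)$, where $c_0$ is a small constant. For a channel of length greater than $B$, which includes channel $*$, let $\rho=1/B$. For each channel and each depth $0\le i<\log B$, draw a list of $n_i=\ceil{(i+\ln\eta^{-1})/\rho}$ independent uniform blocks.

A string is \emph{routed} from the root as follows. At a box of depth $i$, find the first block in the $i$-th list where the string differs from the pivot, and move to the child for this block that contains the string. If there is no such block, the string is \emph{lost}. Every leaf defines a cell, consisting of the nodes owned by the strings routed to it.

\emph{Proof of (a).} Call a string \emph{exceptional} if it differs from some pivot of its channel in less than a $\rho$ fraction of the blocks. If $T>B$ then only the pivots are exceptional. If $T=2^aL\le B$ then the blocks are single bits, and the number of exceptional strings per pivot is at most
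\[ (e/\rho)^{\rho T}\le\exp\bigl(c_0L(2+\ln(e/c_0))\bigr)\le\sqrt m \]
for a small enough $c_0$. So there are at most $m^{3/4}$ exceptional strings in all channels together. By Observation~\ref{obs:F}(b), the nodes owned by each contribute at most $1$ to $F$. Any other string is lost with probability at most $\sum_i(1-\rho)^{n_i}\le\sum_i\eta e^{-i}\le2\eta$.

\emph{Proof of (b).} If $K>B/L$, we read everything and use \eqref{eq:full}. Assume that $K\le B/L$. It suffices to read in full every string that is routed to one of the $K$ requested leaves. We never query the same bit of a string twice, and we use one of two methods.

In a channel $a$ with $2^a\le K$ the blocks are single bits. We route each string, dismiss it once it is lost or leaves the paths to the requested leaves, and read it in full if it reaches one of these leaves. By \eqref{eq:boxes} it is still on these paths at depth $i$ with probability at most $\min\{1,2^{1-i}K\}$. The expected cost per string is at most
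\[ \sum_in_i\min\{1,2^{1-i}K\}+\frac{2K}B\,2^aL=O\bigl(a2^a\log^2(K/\eta)\bigr). \]
Multiplying by $s$ times the rate and summing over $a\le\log K$ gives $O(s\log^4(K/\eta))$.

In every other channel we treat each requested leaf separately. We check the conditions that define its box in order, stop at the first violation, and read the string in full if there is none. By \eqref{eq:boxes}, the expected cost per string and leaf is at most
\[ \sum_i2^{1-i}\ceil{T/B}+2T/B=O(1+T/B). \]
A requested leaf in a channel $a$ with $2^a>K$ thus costs $O(s(1/K+L/B))$. One in channel $*$ costs $O(s\bar w2^hL/B)=O(s\log^3m/B)$. The bound $O(s\log^3m/B)$ also holds when $\bar w<\eps/B$, since then reading the whole channel costs $O(sL/B)$. Summing over the $K$ leaves proves (b).
\end{proof}

\subsection{Estimating $F$ from a few cells}

We round the estimate of each cell at random to a multiple of a large unit, as in threshold sampling \cite{DLT05}. Almost all cells are rounded to zero. Since $F_C(2\lambda)\le2F_C(\lambda)$, most of them can be recognized from much smaller samples.

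\begin{lemma}\label{lem:lazy}
Let $\log^{-17}m\le\eta\le1/2$ and suppose that $F(\lambda)\le4m$. We can compute $\widehat F$ with $\E|\widehat F-F(\lambda)|=O(\eta m)$, using $O(\lambda\log^5\eta^{-1}/\log m)$ expected queries and samples.
\end{lemma}
\begin{proof}
Draw the cells of Lemma~\ref{lem:cells}. We first define $\widehat F$ as if all samples were read. For $0\le i\le I$, apply Lemma~\ref{lem:extra} with the parameters $2^{-i}\lambda$ and $4^{-i}\eta$ to an independent $s_i$-sample, where
\[ s_i=O\bigl(2^{-i}\lambda\,(i+\log\eta^{-1})/\log m\bigr). \]
This gives estimates $\widehat F_{C,i}\ge0$ with $\E\sum_C|\widehat F_{C,i}-F_C(2^{-i}\lambda)|=O(4^{-i}\eta m)$. In particular $\E\sum_C\widehat F_{C,i}=O(m)$. Let $\Delta=\eta^2m$, draw independent uniform $\xi_C\in[0,1)$, and define
\[ G_C=\min_{0\le i\le I}2^i\widehat F_{C,i},\qquad\widehat F=\Delta\sum_C\floor{G_C/\Delta+\xi_C}. \]

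\emph{Accuracy.} Observation~\ref{obs:F}(c) gives $F_C(\lambda)=\min_{0\le i\le I}2^iF_C(2^{-i}\lambda)$. Hence
\[ \E\sum_C|G_C-F_C(\lambda)|\le\sum_i2^i\cdot O(4^{-i}\eta m)=O(\eta m). \]
Given the $G_C$, the variable $\widehat F$ has mean $\sum_CG_C$ and variance at most $\Delta\sum_CG_C$. Rounding therefore adds $O(\sqrt{\Delta m})=O(\eta m)$ to the expected error. The nodes outside the cells add another $O(\eta m)$, by Lemma~\ref{lem:cells}(a).

\emph{Cost.} We compute $\widehat F$ in stages $i=I,I-1,\ldots,0$. A cell is \emph{alive} at stage $i$ if $2^{i'}\widehat F_{C,i'}/\Delta+\xi_C\ge1$ for all $i<i'\le I$. A cell that is not alive contributes $0$ to $\widehat F$, so at each stage we need the counts only in the cells that are alive.

At stage $I$ we read everything. By \eqref{eq:full} and $2^I\ge\log^4m$, this costs $O(s_I\log^3m)=O(\lambda/\log m)$. For $i<I$, the number $K_i$ of cells that are alive satisfies
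\[ \E[K_i]\le\frac{2^{i+1}}\Delta\E\sum_C\widehat F_{C,i+1}=O(2^i/\eta^2)=O(\log^{38}m). \]
The sample of stage $i$ is independent of the set of these cells, so Lemma~\ref{lem:cells}(b) applies. We have $\E[K_i]\log^4m/B=O(1)$, and $\ln^4(e^3+K)$ is concave in $K\ge0$. By Jensen's inequality, stage $i$ makes $O(s_i(i+\log\eta^{-1})^4)$ expected queries. Summing over $i$ gives the claimed bound, which also dominates the expected number of samples, $O(\sum_is_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ad2}]
Construct the forest and the filter trees. This takes $O(\eps^{-1}m/\log m)$ expected queries and samples, and we stop and accept if either bound is exceeded by a factor of $200$. Unless we have already rejected, run the test of Lemma~\ref{lem:forest-test}.

We read the $\lambda_I$-sample in full, which by \eqref{eq:full} costs $O(\lambda_I\log^3m)=O(\eps^{-1}m/\log m)$. For $\widehat F_j$ we use Lemma~\ref{lem:lazy} with $\lambda_j$ and $\eta=c\,16^{-j}\ge\log^{-17}m$, where $c$ is a small constant. The bounds of these subroutines sum to
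\[ O\Bigl(\sum_{j\ge0}2^{-j}(j+1)^5\cdot\frac m{\eps\log m}\Bigr)=O\Bigl(\frac m{\eps\log m}\Bigr). \]
The error probability is at most $0.01$ for stopping early, $0.02$ for Lemma~\ref{lem:prefix} or Lemma~\ref{lem:reduced}, $o(1)$ for \eqref{eq:wbar} and \eqref{eq:boxes}, and $0.05$ for the forest test. The total is below $1/3$.
\end{proof}

\begin{thebibliography}{MMR19}

\bibitem[AF24]{AF24} T. Adar and E. Fischer. Refining the adaptivity notion in the Huge Object model. In \emph{APPROX/RANDOM 2024}, LIPIcs 317, 45:1--45:16.

\bibitem[AFL24]{AFL24} T. Adar, E. Fischer and A. Levi. Support testing in the Huge Object model. In \emph{APPROX/RANDOM 2024}, LIPIcs 317, 46:1--46:16. Full version: arXiv:2308.15988.

\bibitem[BGY26]{BGY26} J. Bao, M. Gao and P. Yao. Optimal quantum junta testing. arXiv:2609.37926, 2026.

\bibitem[DLT05]{DLT05} N. Duffield, C. Lund and M. Thorup. Learn more, sample less: control of volume and variance in network measurement. \emph{IEEE Transactions on Information Theory} 51(5), 2005.

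\bibitem[FH26]{FH26} R. Ferreira Pinto Jr. and N. Harms. Testing support size more efficiently than learning histograms. \emph{TheoretiCS}, 2026. Preliminary version in STOC 2025.

\bibitem[GR11]{GR11} O. Goldreich and D. Ron. On proximity-oblivious testing. \emph{SIAM Journal on Computing} 40(2), 2011.

\bibitem[GR23]{GR23} O. Goldreich and D. Ron. Testing distributions of huge objects. \emph{TheoretiCS}, 2023.

\bibitem[LS10]{LS10} M. Langberg and L. J. Schulman. Universal $\eps$-approximators for integrals. In \emph{SODA 2010}.

\bibitem[MMR19]{MMR19} K. Makarychev, Y. Makarychev and I. Razenshteyn. Performance of Johnson--Lindenstrauss transform for $k$-means and $k$-medians clustering. In \emph{STOC 2019}.

\bibitem[OSW16]{OSW16} A. Orlitsky, A. T. Suresh and Y. Wu. Optimal prediction of the number of unseen species. \emph{PNAS} 113(47), 2016.

\bibitem[\v{S}pa08]{Spa08} R. \v{S}palek. A dual polynomial for OR. arXiv:0803.4516, 2008.

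\bibitem[Sze75]{Sze75} G. Szeg\H{o}. \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society, 1975.

\bibitem[VC71]{VC71} V. N. Vapnik and A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory of Probability and its Applications} 16(2), 1971.

\bibitem[VV11]{VV11} G. Valiant and P. Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. In \emph{STOC 2011}.

\bibitem[Wan26]{Wang26} Q. Wang. Optimal support size testing. arXiv:2610.18723, 2026.

\bibitem[WY19]{WY19} Y. Wu and P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Annals of Statistics} 47(2), 2019.

\end{thebibliography}

\appendix

\section{Probabilistic bounds}\label{apx}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
We take divided differences over the squares and two additional points, similarly to \v{S}palek's dual polynomial for OR \cite{Spa08}. Let $S=\{i^2:0\le i\le\Lambda\}\cup\{2,3\}$. For $x\in S$ let $\sigma(x)$ be proportional to $\prod_{y\in S\setminus\{x\}}(x-y)^{-1}$, normalized so that $\sigma(0)=1$. By Lagrange interpolation, $\sum_x\sigma(x)x^r=0$ for $0\le r\le|S|-2=\Lambda+1$. For $1\le i\le\Lambda$,
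\[ |\sigma(i^2)|=\frac{2\,(\Lambda!)^2}{(\Lambda-i)!\,(\Lambda+i)!}\cdot\frac6{|(i^2-2)(i^2-3)|}\le\frac{12}{|(i^2-2)(i^2-3)|}. \]
So $\sum_i(1+i^2)|\sigma(i^2)|=O(1)$. The equations for $r=0$ and $r=1$ then give $|\sigma(2)|,|\sigma(3)|=O(1)$, and hence $\sum_x(1+x)|\sigma(x)|=O(1)$. The positive and negative parts of $\sigma$ have the same total $Z$, with $1\le Z=O(1)$. Divide them by $Z$, and let the results be the laws of $U$ and $V$ respectively. Then $\Pr[U=0]=1/Z$, $V\ge1$, $\E[U]=O(1)$, and the moments match.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extra}]
Let $r=\log\eta^{-1}\ge1$, $t=\ln m/(32r)\ge2$ and $s=\lambda/t$. With $Z\sim\Poi(r)$, define
\[ \phi_t(N)=(1-t)^N\Pr[Z\ge N],\qquad\phi=\phi_t-\phi_{2t}. \]
Then $\phi(0)=0$. Fix a node $v$, and let $y=s\nu(v)$ and $z=ty=\lambda\nu(v)$.

\emph{Bias.} We follow the computation in \cite{OSW16}. We have $\E[\phi_t(N_v)]=e^{-y}f((t-1)y)$, where $f(\omega)=\sum_{N\ge0}\frac{(-\omega)^N}{N!}\Pr[Z\ge N]$. Also $f(0)=1$ and
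\[ f(\omega)+f'(\omega)=e^{-r}\sum_{N\ge0}\frac{(-r\omega)^N}{(N!)^2}=e^{-r}J_0(2\sqrt{r\omega}). \]
The Bessel function satisfies $|J_0(x)|\le\min\{1,x^{-1/2}\}$ for $x>0$ \cite[Section 7.31]{Sze75}. Solving the differential equation gives
\[ |f(\omega)-e^{-\omega}|\le e^{-r}\int_0^\omega e^{u-\omega}\min\{1,u^{-1/4}\}\,du=O\bigl(\eta\min\{\omega,\omega^{-1/4}\}\bigr), \]
where for $\omega>1$ we split the integral at $\omega/2$. Both $(t-1)y$ and $(2t-1)y$ lie in $[z/2,2z]$, so
\[ \bigl|\E[\phi(N_v)]-\psi(z)\bigr|=O\bigl(\eta\min\{z,z^{-1/4}\}\bigr)=O\Bigl(\eta\sum_{i\ge0}2^{-i/4}\psi(2^{-i}z)\Bigr). \]
For the last step, take the term $i=0$ if $z\le1$, and otherwise the term with $2^{-i}z\in(1/2,1]$. Summing over all nodes, the total absolute bias is $O(\eta\sum_i2^{-i/4}F(2^{-i}\lambda))=O(\eta m)$.

\emph{Variance.} By Markov's inequality, $|\phi_t(N)|\le2^{-N}\E[(2t)^Z]\le2^{-N}e^{2rt}$. The same holds with $2t$ in place of $t$, so $\phi(N)^2\le4e^{8rt}2^{-N}=4m^{1/4}2^{-N}$. Since $\phi(0)=0$,
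\[ \E[\phi(N_v)^2]\le4m^{1/4}(e^{-y/2}-e^{-y})=4m^{1/4}\psi(y/2). \]
The counts are independent, so the variances of the sums $\sum_{v\in C}\phi(N_v)$ add up to at most $4m^{1/4}F(s/2)\le16m^{5/4}$. There are at most $m^{1/4}$ sets, so by the Cauchy--Schwarz inequality the standard deviations add up to at most $4m^{3/4}=O(\eta m)$. Finally, replacing a negative estimate by $0$ can only reduce its error.
\end{proof}

\end{document}
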